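# Forward–backward evolution equations without continuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yong proved that a coupled forward–backward evolution equation is well posed on an arbitrary time interval if it admits a Lyapunov operator. His proof uses Yosida approximations, a priori estimates along a homotopy, and the method of continuation. We give a short proof that uses none of these. The Lyapunov operator defines a linear multiplier that makes the equation strongly monotone, so one contraction solves it. Uniqueness and both of Yong's estimates follow from the same inequality.

## 1. Introduction

Let $A$ generate a $C_0$-semigroup on a separable real Hilbert space $X$. Consider

$$
\begin{aligned}
\dot y&=Ay+b(t,y,\psi), & y(0)&=x,\\
\dot\psi&=-A^*\psi-g(t,y,\psi), & \psi(T)&=h(y(T)).
\end{aligned}\tag{1}
$$

**Known results.** The main theorem of Yong [13, Theorem 6.1] treats self-adjoint negative definite or skew-adjoint $A$, with Lipschitz $C^1$ coefficients. It says that if a *Lyapunov operator* of type (I) or (II) exists, then (1) has a unique mild solution, which satisfies estimates (3) and (4) below. The proof has four layers:

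1. an energy identity, obtained by Yosida approximation of both the Lyapunov equation and the coupled system (Proposition 5.1);
2. Gronwall estimates for the approximating systems (Propositions 2.2 and 5.2, and the appendix);
3. for each type, an a priori estimate for a family of perturbed coupled systems, uniform in a homotopy parameter $\rho\in[0,1]$ (Proposition 5.4);
4. continuation in $\rho$, where each step is an iteration whose terms solve coupled nonlinear systems (Section 6).

I know of no other proof of this theorem.

Continuation for forward–backward equations is due to Hu and Peng [5], Yong [11, 12], and Peng and Wu [10]. It is still the existence method in recent work such as [4, 6]. Chaffey, Kharitenko, Forni and Sepulchre [3, Theorem 2] give a short abstract form of it, which assumes the uniform estimate and keeps the nested fixed-point arguments. For certain stochastic systems with monotone coefficients, Meynard [8] gives a reformulation as a monotone variational inequality, and Keyworth [7] proves a residual bound like (2). Yong's coefficients need not be monotone.

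**What is new.** We write (1) as an equation $R(u)=0$ in a Hilbert space, where the unknown $u$ consists of the forcing terms and the terminal value. From any Lyapunov operator we construct an explicit bounded linear operator $J$ such that

$$
(Ju,u)\ge\|u\|^2,\qquad \big(J(u-u'),\,R(u)-R(u')\big)\ge\tfrac14\|u-u'\|^2 .
$$

One application of Banach's fixed-point theorem then finishes the proof. There is no homotopy, no auxiliary coupled problem, and no approximation of $A$. Both types are handled by one computation. The proof uses only part of Yong's hypotheses and allows any $C_0$-semigroup.

The general tools are classical. Exponential weights go back to Bielecki [1]; see [9] for forward–backward systems. The contraction for strongly monotone maps is Zarantonello's [15], and its proof is included. Restoring positivity by a multiplier is familiar from feedback theory [14] and from $T$-coercivity [2]. The contribution here is the multiplier $J$.

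## 2. The theorem

Put $E_t=e^{tA}$, $M=\sup_{0\le t\le T}\|E_t\|$ and $Z=X\times X$, and write $z=(y,\psi)$. As in [13], we assume the following.

**(H)** The maps $b,g:[0,T]\times Z\to X$ and $h:X\to X$ are continuous, and continuously Fréchet differentiable in $(y,\psi)$. The derivatives $b_y,b_\psi,g_y,g_\psi,h_y$ are bounded in norm by some $L>0$.

### Mild solutions

Let $\mathcal C=C([0,T];Z)$ and $\mathcal H=L^2(0,T;Z)\times X$. For $u=(f,\xi)\in\mathcal H$ with $f=(f_1,f_2)$, define $Su=(y,\psi)\in\mathcal C$ by

$$
y(t)=\int_0^tE_{t-r}f_1(r)\,dr,\qquad
\psi(t)=E^*_{T-t}\,\xi-\int_t^TE^*_{r-t}f_2(r)\,dr .
$$

For $z\in\mathcal C$ put

$$
F(z)=\Big(\big(b(\cdot,z),-g(\cdot,z)\big),\ h(y(T))\Big),\qquad
\Phi(z)=z_x+SF(z),
$$

where $z_x(t)=(E_tx,0)$. The map $S:\mathcal H\to\mathcal C$ is bounded and linear, and $F:\mathcal C\to\mathcal H$ is Lipschitz. A *mild solution* of (1) is a fixed point of $\Phi$.

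### Lyapunov conditions

Let $\Pi(t)$ and $N(t)$ be bounded self-adjoint operators on $Z$, with $\Pi$ strongly continuous and $N$ weakly measurable in $t$. Write

$$
\Pi=\begin{pmatrix}P&\Gamma^*\\ \Gamma&\bar P\end{pmatrix},\qquad
V_t(z)=\langle\Pi(t)z,z\rangle,\qquad
B=\begin{pmatrix}b_y&b_\psi\\-g_y&-g_\psi\end{pmatrix}.
$$

The two types differ in which coupling terms they control:

$$
\text{type (I):}\quad Cz=g_y\,y,\quad C_T=h_y;\qquad\qquad
\text{type (II):}\quad Cz=b_\psi\,\psi,\quad C_T=0 .
$$

A *free path* on $[s,t]\subseteq[0,T]$ is a function $z(r)=(E_{r-s}\,p,\ E^*_{t-r}\,q)$ with $p,q\in X$. Our conditions are these.

**(L1)** Every free path satisfies $\displaystyle V_s(z(s))-V_t(z(t))=\int_s^t\langle Nz,z\rangle\,dr$.

**(L2)** $\bar P(0)\le0$, $\ P(T)\ge0$, and $N(t)\ge0$ for all $t$.

**(L3)** For one of the two types and some $\mu>0$,
$$
\langle Nz,z\rangle-2\langle\Pi z,Bz\rangle\ge\mu|Cz|^2,\qquad
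V_T(y,h_y\,y)\ge\mu|C_T\,y|^2 .
$$
These inequalities hold for all $t$ and all vectors $z\in Z$, $y\in X$, at whatever point the derivatives are evaluated.

Condition (L1) is the Lyapunov equation in integrated form. Conditions (L2) and (L3) come from the diagonal blocks of Yong's matrix inequalities. Section 4 checks this against his definition, so the following theorem contains [13, Theorem 6.1].

**Theorem.** *Assume (H) and (L1)–(L3). For every $x\in X$, problem (1) has a unique mild solution $z$, and*

$$
\|\bar z-z\|_\infty\le K\,\|\bar z-\Phi(\bar z)\|_\infty\qquad\text{for all }\bar z\in\mathcal C. \tag{2}
$$

*In particular,*

$$
\|z\|_\infty\le K\Big(|x|+|h(0)|+\int_0^T\big(|b(t,0,0)|+|g(t,0,0)|\big)\,dt\Big), \tag{3}
$$

*and every mild solution $\bar z=(\bar y,\bar\psi)$ for other data $(\bar x,\bar b,\bar g,\bar h)$ satisfies*

$$
\|\bar z-z\|_\infty\le K\Big(|\bar x-x|+|(\bar h-h)(\bar y(T))|
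+\int_0^T\big(|(\bar b-b)(t,\bar z)|+|(\bar g-g)(t,\bar z)|\big)\,dt\Big). \tag{4}
$$

*The constant $K$ depends only on $T$, $L$, $M$, $\mu$ and $\sup_t\|\Pi(t)\|$.*

## 3. Proof

In Steps 1–3, $u=(f,\xi)\in\mathcal H$ is arbitrary and $z=(y,\psi)=Su$. We also fix an arbitrary path $\zeta\in\mathcal C$, evaluate all derivatives along it, and put

$$
F'(\zeta)z=\big(Bz,\ h_y\,y(T)\big)\in\mathcal H,\qquad
D=\int_0^T|Cz|^2\,dt+|C_T\,y(T)|^2 .
$$

We will pair $u$ with $u-F'(\zeta)z$ in two ways. The first pairing gains a multiple of $D$. The second gains $\frac14\|u\|^2$ and loses a multiple of $D$. The multiplier $J$ is a combination of the two.

### Step 1. The energy inequality

We claim that

$$
V_T(z(T))-V_0(z(0))+\int_0^T\langle Nz,z\rangle\,dt\le2\int_0^T\langle\Pi z,f\rangle\,dt. \tag{5}
$$

Put $w=(w_1,w_2)=\Pi z\in\mathcal C$, and cut $[0,T]$ into $n$ equal intervals. On each interval $[s,t]$, let $z_n$ be the free path with $p=y(s)$ and $q=\psi(t)$, and let $m=\int_s^t|f|$. Then

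$$
z(r)-z_n(r)=\Big(\int_s^rE_{r-\sigma}f_1(\sigma)\,d\sigma,\ -\int_r^tE^*_{\sigma-r}f_2(\sigma)\,d\sigma\Big).
$$

Hence $|z-z_n|\le Mm$ and $V_r(z)-V_r(z_n)=2\langle w,z-z_n\rangle+O(m^2)$. Use this at $r=s$ and $r=t$, and apply (L1) to $z_n$:

$$
\begin{aligned}
&V_t(z(t))-V_s(z(s))+\int_s^t\langle Nz_n,z_n\rangle\,dr\\
&\qquad=2\int_s^t\Big(\langle E^*_{t-\sigma}w_1(t),f_1(\sigma)\rangle+\langle E_{\sigma-s}w_2(s),f_2(\sigma)\rangle\Big)d\sigma+O(m^2)\\
&\qquad=2\int_s^t\langle w,f\rangle\,d\sigma+o(1)\,m .
\end{aligned}
$$

As $n\to\infty$, the $o(1)$ is uniform over the intervals. Indeed, $\max m\to0$, and $E_\sigma^*w_1(r)$ and $E_\sigma w_2(r)$ are uniformly continuous in $(\sigma,r)\in[0,T]^2$. Now sum over the intervals. Since $z_n\to z$ and $N\ge0$, Fatou's lemma gives (5).

### Step 2. The Lyapunov pairing

For $v=(\tilde f,\tilde\xi)\in\mathcal H$ define

$$
a(u,v)=2\int_0^T\langle\Pi z,\tilde f\rangle\,dt-2\big\langle\Pi(T)z(T),(0,\tilde\xi)\big\rangle .
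$$

Since $z=Su$, this is a bounded bilinear form on $\mathcal H$.

Put $\eta=\xi-\tilde\xi$. By (L2) we have $V_0(z(0))\le0$, because $y(0)=0$. By (L1) and (L2) we also have $V_T(0,\eta)\le V_0(0,E_T^*\eta)\le0$. Expanding $V_T$ at $(y(T),\tilde\xi)=z(T)-(0,\eta)$ therefore gives

$$
V_T(y(T),\tilde\xi)\le V_T(z(T))-2\big\langle\Pi(T)z(T),(0,\eta)\big\rangle .
$$

Together with (5), these facts yield

$$
a(u,u-v)\ge\int_0^T\big(\langle Nz,z\rangle-2\langle\Pi z,\tilde f\rangle\big)\,dt+V_T(y(T),\tilde\xi).
$$

Take $v=0$ and use (L2). Then take $v=F'(\zeta)z$ and use (L3). We obtain

$$
a(u,u)\ge0,\qquad a\big(u,\,u-F'(\zeta)z\big)\ge\mu D. \tag{6}
$$

### Step 3. The weighted pairing

Let $\tau=0$ for type (I) and $\tau=T$ for type (II). Put

$$
\lambda=16L^2M^2(T+1),\qquad \alpha(t)=e^{\lambda(\tau-t)},\qquad \beta(t)=1/\alpha(t).
$$

From now on $\mathcal H$ carries the inner product $(\cdot,\cdot)$ of the equivalent norm

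$$
\|u\|^2=\int_0^T\big(\alpha|f_1|^2+\beta|f_2|^2\big)\,dt+\beta(T)|\xi|^2 .
$$

Since $\int_0^t\beta\le\beta(t)/\lambda$ and $\int_t^T\alpha\le\alpha(t)/\lambda$, the Cauchy–Schwarz inequality gives

$$
|y(t)|^2\le M^2\,\frac{\beta(t)}\lambda\,\|u\|^2,\qquad
|\psi(t)|^2\le M^2\Big(\alpha(T)+\frac{\alpha(t)}\lambda\Big)\|u\|^2 .
$$

Therefore

$$
W:=\int_0^T\big(\alpha|y|^2+\beta|\psi|^2\big)\,dt+\alpha(T)|y(T)|^2
\le\frac{2M^2(T+1)}{\lambda}\|u\|^2=\frac{\|u\|^2}{8L^2}.
$$

For $v=F'(\zeta)z$ we have

$$
\|v\|^2\le2\int_0^T\big(\alpha|b_y\,y|^2+\alpha|b_\psi\psi|^2+\beta|g_y\,y|^2+\beta|g_\psi\psi|^2\big)\,dt+\beta(T)|h_y\,y(T)|^2 .
$$

The $b_y$ and $g_\psi$ terms are controlled by $W$. The other three depend on the type.

- In type (I), $\alpha\le\beta\le e^{\lambda T}$. So $W$ controls the $b_\psi$ term, and $D$ controls the $g_y$ and $h_y$ terms.
- In type (II), $\beta\le\alpha\le e^{\lambda T}$. So $W$ controls the $g_y$ and $h_y$ terms, and $D$ controls the $b_\psi$ term.

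In both cases $\|v\|^2\le4L^2W+2e^{\lambda T}D\le\frac12\|u\|^2+2e^{\lambda T}D$. Since $(u,u-v)\ge\frac12(\|u\|^2-\|v\|^2)$, it follows that

$$
\big(u,\,u-F'(\zeta)z\big)\ge\tfrac14\|u\|^2-e^{\lambda T}D. \tag{7}
$$

### Step 4. One contraction

Define the bounded linear operator $J$ on $\mathcal H$ by

$$
(Ju,v)=(u,v)+\mu^{-1}e^{\lambda T}\,a(u,v).
$$

It does not depend on $\zeta$. By (6) and (7), for all $u\in\mathcal H$ and $\zeta\in\mathcal C$,

$$
(Ju,u)\ge\|u\|^2,\qquad \big(Ju,\,u-F'(\zeta)Su\big)\ge\tfrac14\|u\|^2. \tag{8}
$$

Let $R(u)=u-F(z_x+Su)$. Apply the second inequality in (8) to $u-u'$, with $\zeta=z_x+Su'+\theta S(u-u')$, and integrate over $\theta\in[0,1]$. The fundamental theorem of calculus, applied to $b$, $g$ and $h$, gives

$$
\big(J(u-u'),\,R(u)-R(u')\big)\ge\tfrac14\|u-u'\|^2. \tag{9}
$$

Let $\ell\ge1$ be a Lipschitz constant of $G=J^*R$, and put $\varepsilon=1/(4\ell^2)$. By (9),

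$$
\big\|u-u'-\varepsilon\big(G(u)-G(u')\big)\big\|^2
\le\Big(1-\frac\varepsilon2+\varepsilon^2\ell^2\Big)\|u-u'\|^2
=\Big(1-\frac1{16\ell^2}\Big)\|u-u'\|^2 .
$$

So $I-\varepsilon G$ is a contraction of $\mathcal H$. Its fixed point $u$ satisfies $J^*R(u)=0$. The first inequality in (8) shows that $J^*$ is injective, so $R(u)=0$. Thus $z:=z_x+Su$ satisfies $F(z)=u$, and hence $\Phi(z)=z$. This proves existence.

### Step 5. Uniqueness and the estimates

Given $\bar z\in\mathcal C$, put $\bar u=F(\bar z)$. Then

$$
\bar z-z=\bar z-\Phi(\bar z)+S(\bar u-u),\qquad R(\bar u)=F(\bar z)-F(\Phi(\bar z)).
$$

By (9), $\|\bar u-u\|\le4\|J\|\,\|R(\bar u)\|$. Hence (2) holds with

$$
K=1+4\,\|S\|\,\|J\|\operatorname{Lip}(F),
$$

which is bounded in terms of the stated quantities. Taking for $\bar z$ a second fixed point of $\Phi$ gives uniqueness.

If $\bar z$ is a mild solution for the barred data, then

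$$
\bar z-\Phi(\bar z)=z_{\bar x-x}+S\big(\bar F(\bar z)-F(\bar z)\big).
$$

The supremum norm of the right side is at most $M$ times the bracket in (4). So (2) gives (4), after replacing $K$ by $MK$. Estimate (3) is the case in which $\bar z$ and all the barred data vanish. ∎

## 4. Yong's Lyapunov operators satisfy (L1)–(L3)

It remains to unpack [13, Definition 5.3]. There $\Pi$ is a continuous mild solution of

$$
\dot\Pi+\Pi(\mathbb A-\mathbb M)+(\mathbb A-\mathbb M)^*\Pi+\mathbb Q=0,\qquad \mathbb A=\operatorname{diag}(A,-A^*),
$$

for some operator functions $\mathbb M$ and $\mathbb Q=\mathbb Q^*$. We take $N=\mathbb Q-\Pi\mathbb M-\mathbb M^*\Pi$, with blocks $N_{ij}$.

**Conditions (L2) and (L3).** In our notation, the definition requires constants $\mu,K_0>0$ such that, for all $\rho\in[0,1]$ and all evaluation points,

$$
\Pi(0)\le\begin{pmatrix}K_0&0\\0&0\end{pmatrix},\qquad
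\begin{pmatrix}I&\rho h_y^*\\0&I\end{pmatrix}\Pi(T)\begin{pmatrix}I&0\\\rho h_y&I\end{pmatrix}\ge\begin{pmatrix}\mu C_T^*C_T&0\\0&-K_0\end{pmatrix},
$$

$$
\begin{pmatrix}\rho(\Pi B+B^*\Pi)-N+\mu C^*C&\Pi\\ \Pi&-K_0\end{pmatrix}\le0 .
$$

The lower right block of the first inequality is $\bar P(0)\le0$. The upper left blocks of the other two give the rest of (L2) at $\rho=0$, and (L3) at $\rho=1$.

**Condition (L1).** In [13, Section 5], "mild solution" means that

$$
P(t)=E^*_{T-t}P(T)E_{T-t}+\int_t^TE^*_{r-t}N_{11}E_{r-t}\,dr,\qquad
\bar P(t)=E_t\bar P(0)E_t^*-\int_0^tE_{t-r}N_{22}E^*_{t-r}\,dr,
$$

and that $\Gamma$ satisfies the following.

- If $A^*=-A$, then $\Gamma(t)=E_{t-T}\Gamma(T)E_{T-t}+\int_t^TE_{t-r}N_{21}E_{r-t}\,dr$.
- If $A^*=A$, then $\Gamma(t)=\Gamma(T)+\int_t^TN_{21}\,dr$, and $\Gamma(t)$ commutes with $A$.

All these integrals may be read weakly. Expanding (L1) in $p$ and $q$, with $E=E_{t-s}$, shows that it amounts to three identities:

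$$
\begin{aligned}
P(s)-E^*P(t)E&=\int_s^tE^*_{r-s}N_{11}E_{r-s}\,dr,\\
E\bar P(s)E^*-\bar P(t)&=\int_s^tE_{t-r}N_{22}E^*_{t-r}\,dr,\\
E\,\Gamma(s)-\Gamma(t)E&=\int_s^tE_{t-r}N_{21}E_{r-s}\,dr .
\end{aligned}
$$

The first two follow by substitution and the semigroup law. So does the third when $A^*=-A$.

When $A^*=A$, the operator $\int_s^tN_{21}\,dr=\Gamma(s)-\Gamma(t)$ commutes with every $E_\sigma$, for all $s\le t$. Differentiate this relation in $t$, for rational $\sigma$ and tested against a countable dense set of vectors. It follows that $N_{21}(r)$ commutes with the semigroup for almost every $r$. Both sides of the third identity then equal $E(\Gamma(s)-\Gamma(t))$.

This proves Yong's theorem in full, for both types and both classes of generators.
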